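\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\les}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Two-bubbles for the energy-critical Hartree equation]{On two-bubble solutions of the focusing energy-critical Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider radial solutions of the focusing energy-critical Hartree equation
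$$iu_t+\Delta u+(|x|^{-4}*|u|^2)u=0\quad\mbox{in }\R^{1+d},\quad d\ge5,$$
which approach a sum of two ground states at different scales. For $d=6$ we construct such a solution. Its inner scale is $e^{-12\sqrt3\,t}$ and the angle between the two bubbles is $2\pi/3$. For $d=5$ we construct one which blows up in finite time, and more generally a type II blowup solution for every regular radial asymptotic profile that is nonzero at the origin. For $d\ge7$ we prove that the relative phase must rotate, unless the inner scale decays exponentially. This excludes the right-angle solution recently announced in those dimensions. All three results come from one localized virial estimate.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the Hartree equation in dimensions $d\ge5$:
\begin{equation}\label{maineq}
\left\{\begin{array}{l}
iu_t+\Delta u+N(u)=0,\qquad N(u)=(K*|u|^2)u,\quad K(x)=|x|^{-4},\\
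u(t_0)=u_0\in\Hc,
\end{array}\right.
\end{equation}
where $\Hc$ is the space of radial functions in $\dot H^1(\R^d)$, with norm $\|f\|=\|\nabla f\|_{L^2}$. Equations of this type describe the mean field dynamics of bosons. When $d=6$, \eqref{maineq} is the Schr\"odinger--Newton equation.

The flow conserves the energy
$$E(u)=\frac12\|u\|^2-\frac14\int(K*|u|^2)|u|^2\,dx.$$
Set $\kappa=\frac{d-2}2$ and $f_\lam(x)=\lam^{-\kappa}f(x/\lam)$. Then $E(f_\lam)=E(f)$, so the problem is energy-critical. The ground state is the stationary solution
\begin{equation}\label{W}
W(x)=c_d(1+|x|^2)^{-\kappa},\qquad K*W^2=d(d-2)(1+|x|^2)^{-2},
\end{equation}
and the functions $e^{i\theta}W_\lam$ are called bubbles. We say that $u$ is a \emph{pure two-bubble} if, as $t$ tends to the end of its lifespan,
\begin{equation}\label{two}
\big\|u(t)-e^{i\zeta(t)}W-e^{i\theta(t)}W_{\lam(t)}\big\|\to0,\qquad \lam(t)\to0,
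\end{equation}
for some continuous $\zeta,\theta,\lam$. Finite time blowup is said to be of \emph{type II} if $\|u(t)\|$ remains bounded.

The dynamics of \eqref{maineq} below the energy $E(W)$ were classified in \cite{mxz,lmz} by the method of Kenig--Merle \cite{km}. The threshold was treated in \cite{mwx,lltx2}, and energies slightly above it in \cite{llx}. For the energy-critical NLS with local nonlinearity, Jendrej \cite{j1} constructed pure two-bubbles when $d\ge7$, and Jendrej--Li--Xu \cite{jlx2} did so when $d=6$. In both cases the two phases form a right angle. Type II blowup for that equation in $d=3$ is obtained in \cite{sch,kim}. For \eqref{maineq}, the preprint \cite{jlx1} announces a right-angle two-bubble with $\lam\sim|t|^{-2/(d-6)}$ for $d\ge7$. It leaves $d=6$ open and predicts an analogous solution with an exponential rate \cite[Remark 1.3]{jlx1}. We know of no earlier construction of two-bubbles for \eqref{maineq} in $d=5,6$, or of type II blowup for \eqref{maineq} in any dimension.

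The nonlocal term changes the picture in an essential way. Put
$$M=\int W^2\,dx,\qquad P=\int N(W)\,dx,\qquad\beta=P/M.$$
To leading order, the interaction energy of $W$ and $e^{i\theta}W_\lam$ is
\begin{equation}\label{heur}
-PW(0)\lam^{\kappa}\cos\theta-\tfrac12d(d-2)M\lam^2.
\end{equation}
The first term is also present for a local nonlinearity. The second is the attraction between the two densities, and it does not depend on the phase. The first term dominates when $d=5$ and the second when $d\ge7$. When $d=6$ they have the same order, and \eqref{heur} vanishes exactly when $\cos\theta=-\frac12$. Our first result realizes this balance.

\begin{thm}\label{six}
Let $d=6$ and $\lam(t)=e^{-12\sqrt3\,t}$. There is a solution $u\in C([T_0,\infty);\Hc)$ of \eqref{maineq} such that
$$\big\|u(t)-W-e^{-2\pi i/3}W_{\lam(t)}\big\|\les\lam(t)^{1/40}.$$
\end{thm}

In five dimensions the inner bubble collapses in finite time, and the outer one may be replaced by any regular profile.

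\begin{thm}\label{five}
Let $d=5$, and let $u^*\in H^5(\R^5)$ be radial with $u^*(0)\ne0$. Set $\lam(t)=\frac{32\pi}{15}|u^*(0)|^2t^2$. There is a solution $u\in C([T_0,0);\Hc)$ of \eqref{maineq} such that
$$\Big\|u(t)-u^*+i\frac{u^*(0)}{|u^*(0)|}W_{\lam(t)}\Big\|\to0\quad\mbox{as }t\to0^-.$$
In particular $u$ has a type II blowup at $t=0$. The choice $u^*=W$ gives a pure two-bubble.
\end{thm}

In higher dimensions the inner bubble feels the potential $(K*W^2)(0)=d(d-2)$ of the outer one, and this turns its phase.

\begin{thm}\label{seven}
Let $d\ge7$. There is $\gamma=\gamma(d)>0$ with the following property. If a solution $u\in C([T,\infty);\Hc)$ satisfies \eqref{two} as $t\to\infty$, then either $\lam(t)=O(e^{-\gamma t})$, or
$$\lim_{t\to\infty}\frac{\zeta(t)}t=0\quad\mbox{and}\quad\liminf_{t\to\infty}\frac{\theta(t)}t\ge d(d-2).$$
\end{thm}

\begin{rem}
After the time reversal $u(t)\mapsto\bar u(-t)$, the solution in \cite[Theorem 1]{jlx1} would satisfy \eqref{two} with constant phases and $\lam\sim t^{-2/(d-6)}$. By Theorem \ref{seven} no such solution exists. The discrepancy lies in \cite[Lemma 2.5]{jlx1}, where the second term of \eqref{heur} is missing. In that proof the integral of $(K*W^2)W_\lam^2$ over $|x|\le\sqrt\lam$ is replaced by that of $(K*W_\lam^2)W^2$, but the two agree only after integration over all of $\R^d$.

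Theorem \ref{seven} does not decide whether pure two-bubbles with rotating phase, or with exponentially small scale, exist for $d\ge7$.
\end{rem}

The construction follows the scheme of Jendrej \cite{j1,j2}: the remainder is controlled by the energy, the phase by a virial correction, and the unstable direction by shooting. The solution is then obtained as a limit of solutions built backward in time, as in Merle \cite{merle}. Our treatment of the energy around a general profile is modeled on \cite{j3}. The orthogonality conditions of \cite{j1,jlx1} require $W\in\dot H^{-1}$, which fails for $d=5,6$. We instead read off the scale and the phase from nonlinear quantities: a localized mass, and the argument of a localized overlap corrected by the virial. Using a single slowly varying cutoff for all of them produces the cancellations we need in every dimension $d\ge5$ (Proposition \ref{virial}).

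\medskip
\noindent\textbf{Notations.}

\noindent$\bullet$ All functions are radial. We write $\ip fg=\re\int f\bar g\,dx$, $\Lambda=x\cdot\nabla+\kappa$, and $\|F\|_*=\||x|F\|_{L^2}$. By Hardy's inequality, $|\ip Ff|+|\ip F{\Lambda f}|\les\|F\|_*\|f\|$.

\noindent$\bullet$ $E'(u)=-\Delta u-N(u)$ and $N'(u)f=(K*|u|^2)f+2(K*\re(\bar uf))u$. The operator $N'(u)$ is symmetric for $\ip\cdot\cdot$, and
$$N(u+f)=N(u)+N'(u)f+N'(f)u+N(f).$$

\noindent$\bullet$ We fix the exponents $\sigma=\min(\kappa,2)\in\{\frac32,2\}$, $q=\sigma-\frac14$, and $\delta=\frac1{20}$.

\noindent$\bullet$ Letting $|x|\to\infty$ in \eqref{W} gives $M=d(d-2)$. Evaluating beta integrals, we find
\begin{equation}\label{const}
\beta W(0)=\tfrac{16}\pi,\;\;W(0)^2=\tfrac{30}{\pi^3}\quad(d=5),\qquad\qquad\beta W(0)=24\quad(d=6).
\end{equation}

\noindent$\bullet$ $A\les B$ means $A\le CB$, and $A\sim B$ means $A\les B\les A$. A small parameter $\eta$ is introduced in Section \ref{sec-var}. Constants do not depend on it unless they are written $C_\eta$.

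\section{Local theory}

\subsection{Local well-posedness}
Let $S(I)=L^6(I;L^{\frac{6d}{3d-8}})$.

\begin{lem}[\cite{mxz}]\label{lwp}
For each $A>0$ there is $\delta_A>0$ with the following property. If $\|u_0\|\le A$ and $\|e^{i(t-t_0)\Delta}u_0\|_{S(I)}\le\delta_A$, then \eqref{maineq} has a unique solution $u\in C(I;\Hc)$ with finite Strichartz norms, and those of $\nabla u$ are at most $C(A)$. The solution depends continuously on $u_0$ and conserves the energy. If $u_0\in H^1$, then $u\in C(I;H^1)$.
\end{lem}

\begin{rem}[continuation and weak limits]\label{weak}
Suppose that solutions $u_n$ on a bounded interval are bounded by $A$ and stay within distance $\eta_0$ of a fixed compact subset of $\Hc$, where $\eta_0=\eta_0(A)$ is small. Then Lemma \ref{lwp} applies on subintervals of uniform length. So the $u_n$ extend past the endpoints and have uniformly bounded Strichartz norms. By the Arzel\`a--Ascoli theorem, a subsequence satisfies $u_n(t)\rightharpoonup u(t)$ for every $t$. Since $N$ is weakly continuous from $\Hc$ to $\dot H^{-1}$, the limit solves the Duhamel equation with finite Strichartz norms. Hence it is a solution in $C(I;\Hc)$. Compare \cite[Corollary A.4]{j1}.
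\end{rem}

\subsection{Trilinear estimates}
Set $T(f,g,h)=(K*|fg|)|h|$. By Fubini's theorem, any of the four functions in $\int T(f_1,f_2,f_3)|f_4|$ may be moved to the last place.

\begin{lem}\label{tri}
Let $0<\lam<1$, and let $z\in\Hc$ satisfy $\|z\|\les1$ and $|z|\les\lam^\kappa$. Then for $f,g,h\in\Hc$, and for any order of the arguments of $T$,
\begin{enumerate}
\item[$(i)$] $\|T(f,g,h)\|_*\les\|f\|\|g\|\|h\|$,
\item[$(ii)$] $\|T(z,W,f)\|_*\les\lam^q\|f\|$,
\item[$(iii)$] $T(z,f,g)\les\lam^q|y|^{q-\kappa-2}\|f\|\|g\|$ and $\int T(z,f,g)W\les\lam^q\|f\|\|g\|$,
\item[$(iv)$] $\int(K*|zW|)|z|W\les\lam^{2q}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $K*|y|^{b-2\kappa}=C_b|y|^{b-2}$ for $|b|<2$. The radial Sobolev inequality gives $|f|\les|y|^{-\kappa}\|f\|$, and therefore $|z|\les\lam^q|y|^{q-\kappa}$. Also $W\les|y|^{b-\kappa}$ for every $|b|\le\kappa$.

Thus $K*|fg|\les|y|^{-2}\|f\|\|g\|$, and $(i)$ follows from Hardy's inequality. The pointwise bound in $(iii)$ is immediate, and it is integrable against $W$ because $q<\kappa$. Taking $b=-q\pm\frac18$ in the bound for $W$, we obtain
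$$T(z,W,f)\les\lam^q|y|^{-\kappa-2}\min(|y|^{1/8},|y|^{-1/8})\|f\|,$$
which gives $(ii)$. Taking $b=-q$, we obtain $K*|zW|\les\lam^q|y|^{-2}$, which gives $(iv)$.
\end{proof}

By $(i)$, approximation, and Rellich's theorem, $N'(Z):\Hc\to\dot H^{-1}$ is compact for each $Z\in\Hc$ and depends continuously on $Z$.

\section{Variational estimates}\label{sec-var}

Let $L=-\Delta-N'(W)$. For real $f_1,f_2$ we write $L(f_1+if_2)=L_+f_1+iL_-f_2$. We use the following known facts \cite{mwx,lltx1,lltx2}. On real functions in $\Hc$, the form of $L_-$ is nonnegative with kernel $\R W$. The form of $L_+$ has Morse index one and kernel $\R\Lambda W$. Thus $\ker L$ is spanned over $\R$ by $iW$ and $\Lambda W$.

Fix a nonzero $\Zc\in C_0^\infty(|y|<1)$ with $\Zc\ge0$. Then $\ip\Zc W>0$ and $\ip\Zc{\Lambda W}>0$. The next lemma is proved in the Appendix.

\begin{lem}[Coercivity]\label{coer}
There are $e_0>0$ and linearly independent $\Yc^\pm\in\Hc\cap\dot H^{-1}$ such that $L(i\Yc^\pm)=\pm e_0\Yc^\pm$ and
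\begin{equation}\label{coercive}
\ip{Lf}f\ge c\|f\|^2-C\Big(\Big|\int f\Zc\Big|^2+\sum_\pm\ip f{\Yc^\pm}^2\Big)\quad\mbox{for all }f\in\Hc.
\end{equation}
\end{lem}

Note that $\Yc^\pm$ are orthogonal to $\ker L$. Given a small $\eta>0$, choose $Y^\pm\in C_0^\infty$ with
$$\|Y^\pm-\Yc^\pm\|_{\dot H^1\cap\dot H^{-1}}\le\eta^2.$$
Then \eqref{coercive} also holds with $Y^\pm$ in place of $\Yc^\pm$, with constants independent of $\eta$.

\section{Bubble decomposition}\label{sec-dec}

We call $Z\in C^1(I;\Hc)$ a \emph{background} if $\|Z\|$, $\|Z\|_{W^{1,\infty}}$ and $\|iZ_t-E'(Z)\|_{L^\infty}$ are bounded on $I$. Then $K*|Z|^2$ is bounded in $W^{1,\infty}$. Constants may depend on these bounds.

Let $u$ be a solution such that $w=u-Z$ is close in $\Hc$ to a bubble of small scale. The implicit function theorem gives $C^1$ parameters $\lam(t),\theta(t)$ with
\begin{equation}\label{dec}
w=e^{i\theta}v_\lam,\qquad v=W+\ep,\qquad\int\ep\Zc\,dy=0.
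\end{equation}
Define $g$ and $z$ by $g=e^{i\theta}\ep_\lam$ and $Z=e^{i\theta}z_\lam$, and put
$$a^\pm=\ip\ep{Y^\pm},\qquad|a|=|a^+|+|a^-|,\qquad\omega=e^{-i\theta}Z(t,0),\qquad V=(K*|Z|^2)(t,0).$$
Lemma \ref{tri} applies to $z$. In this section and the next, $\lam+\|\ep\|$ is small depending on $\eta$, and $o(1)$ denotes a quantity tending to zero with $\lam+\|\ep\|$.

The equation for $w$ reads $iw_t=\lam^{-2}e^{i\theta}G_\lam$, where
\begin{equation}\label{G}
G=E'(v)-\Psi-\Gamma,\qquad\Psi=N'(W)z+N'(z)W.
\end{equation}
Here $\Gamma$ consists of the rescaled $iZ_t-E'(Z)$ and of the trilinear terms containing both $z$ and $\ep$. By Lemma \ref{tri},
\begin{equation}\label{Gbounds}
\begin{gathered}
\|E'(v)-L\ep\|_*\les\|\ep\|^2,\qquad\|\Psi\|_*\les\lam^q,\\
|\Gamma|\les\lam^q|y|^{q-\kappa-2}\|\ep\|+\lam^{\kappa+2}.
\end{gathered}
\end{equation}

\subsection{Modulation}

\begin{lem}\label{mod}
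We have $\lam^2|\dot\theta|+\lam|\dot\lam|\les\|\ep\|+\lam^q$ and
\begin{equation}\label{modes}
|\lam^2\dot a^\pm\mp e_0a^\pm|\le C\eta^2\|\ep\|+C_\eta\lam^q.
\end{equation}
\end{lem}

\begin{proof}
For $\vp\in C_0^\infty$ we have
\begin{equation}\label{test}
\lam^2\frac d{dt}\ip\ep\vp=\ip G{i\vp}-\lam^2\dot\theta\ip{iv}\vp+\lam\dot\lam\ip{\Lambda v}\vp.
\end{equation}
By \eqref{Gbounds}, $\ip G{i\vp}=\ip\ep{L(i\vp)}+O_\vp(\|\ep\|^2+\lam^q)$. The choices $\vp=\Zc$ and $\vp=i\Zc$ give the first bound. For $\vp=Y^\pm$ we have $\ip\ep{L(iY^\pm)}=\pm e_0a^\pm+O(\eta^2\|\ep\|)$. Moreover $\ip{iv}{Y^\pm}$ and $\ip{\Lambda v}{Y^\pm}$ are $O(\eta^2)+O_\eta(\|\ep\|)$. This gives \eqref{modes}.
\end{proof}

\subsection{Interaction and energy}

\begin{lem}\label{inter}
Up to errors $O(\lam^{\sigma+1/2})$,
\begin{align*}
\ip{N(W)}z&=P\lam^\kappa\re\omega,&\ip{N'(z)W}W&=MV\lam^2,\\
\ip\Psi{iW}&=P\lam^\kappa\im\omega,&\ip\Psi{\Lambda W}&=-\kappa P\lam^\kappa\re\omega-MV\lam^2.
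\end{align*}
\end{lem}

\begin{proof}
We have $z(y)=\lam^\kappa\omega+O(\lam^{\kappa+1}|y|)$. The functions $N(W)$, $N'(W)(iW)=iN(W)$ and $N'(W)\Lambda W=(\Lambda+2)N(W)$ are $O((1+|y|)^{-d-2})$. Their integrals are $P$, $iP$ and $-\kappa P$. By the symmetry of $N'(W)$, this accounts for the terms linear in $z$.

Next, $K*|z|^2=\lam^2V+O(\lam^{5/2}|y|^{1/2})$ and $|y|^{1/2}W^2\in L^1$. Also $|\Lambda W|\les W$, $\ip W{iW}=0$ and $\ip W{\Lambda W}=-M$. This accounts for the part $(K*|z|^2)W$ of $N'(z)W$. The other part contributes $O(\lam^{2q})$ by Lemma \ref{tri}$(iv)$, and $2q\ge\sigma+\frac12$.
\end{proof}

\begin{lem}\label{energy}
Let $\Ec=E(u)-E(Z)-\ip{E'(Z)}w-E(W)$. Then
$$\tfrac12\ip{L\ep}\ep-\tfrac12\ip{N'(Z)g}g=\Ec+P\lam^\kappa\re\omega+\tfrac12MV\lam^2+O(\lam^{\sigma+1/2})+o(1)\|\ep\|^2.$$
\end{lem}

\begin{proof}
Rescaling and expanding the quartic term, we get
$$\Ec=E(v)-E(W)-\tfrac12\ip{N'(z)v}v-\ip{N(v)}z.$$
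Insert $v=W+\ep$. We have $E(v)-E(W)=\frac12\ip{L\ep}\ep+O(\|\ep\|^3)$ and $\ip{N(\ep)}z=O(\|\ep\|^3)$. By Lemma \ref{tri}$(iii)$, each term containing all of $W,z,\ep$ is at most
$$C\lam^q\|\ep\|\les\lam^{\sigma+1/2}+\lam^{1/2}\|\ep\|^2.$$
The terms without $\ep$ are given by Lemma \ref{inter}.
\end{proof}

\section{Localized virial estimate}

The next proposition is the main estimate of the paper.

\begin{prop}\label{virial}
Suppose that \eqref{dec} holds on $[t_1,t_2]$ with $\lam\sim\lam_0$ and $\|\ep\|\les\lam_0^{\sigma/2}$, where $\lam_0$ is a small constant. Set $\Rc=\lam^{\sigma+\delta}+o(1)\|\ep\|^2$. Then
\begin{align}
\log\frac{\lam(t_2)}{\lam(t_1)}&=\int_{t_1}^{t_2}\Big(-\beta\lam^{\kappa-2}\im\omega+O(\lam^{-2}\Rc)\Big)dt+O(\lam_0^\delta),\label{scale}\\
\theta(t_2)-\theta(t_1)&\ge\int_{t_1}^{t_2}\Big(\kappa\beta\lam^{\kappa-2}\re\omega+V-C\lam^{-2}(|a|^2+\Rc)\Big)dt-C\lam_0^\delta.\label{phase}
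\end{align}
\end{prop}

\subsection{The functionals}
Fix a smooth $\Theta:\R\to[0,\frac\pi2]$ with $\Theta=\frac\pi2$ on $(-\infty,0.46]$ and $\Theta=0$ on $[0.48,\infty)$. Let
\begin{equation}\label{cut}
\xi(x)=\cos\Theta\Big(\frac{\log|x|}{\log\lam_0}\Big),\qquad\chi=\xi^2,\qquad A=\chi\,x\cdot\nabla+\tfrac12\operatorname{div}(\chi x).
\end{equation}
We keep the same letters in the variable $y=x/\lam$. There $\xi=1$ for $|y|\le R_-\sim\lam^{-0.52}$ and $\xi=0$ for $|y|\ge R_+\sim\lam^{-0.54}$. For $j\ge1$ we have $|(y\cdot\nabla)^j\xi|\les|\log\lam_0|^{-1}=o(1)$. The operator $A$ is antisymmetric, and $A-\chi=\chi\Lambda+\frac12y\cdot\nabla\chi$.

Define $m$, $\tilde\lam$, $\Xi$, $\tilde\theta$ and $\Vc$ by
$$m=\int\chi|w|^2=M\tilde\lam^2,\qquad\Xi=\int\chi W_{\tilde\lam}w=|\Xi|e^{i\tilde\theta},\qquad\Vc=\tfrac12\ip{iw}{Aw}.$$
Put $\rho=\lam^{\sigma/2-1/3}$. By Hardy's inequality, each of
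\begin{gather*}
\int_{|y|\le R_+}W|\ep|\les R_+^{1/2}\|\ep\|,\qquad\int_{|y|\ge R_-}W^2\les R_-^{4-d},\\
\int_{|y|\le R_+}\big(|\ep|^2+|y||\ep||\nabla\ep|\big)\les R_+^2\|\ep\|^2
\end{gather*}
is $O(\rho)$. Since $\ip{iW}{AW}=0$, it follows for a suitable branch of $\tilde\theta$ that
\begin{equation}\label{close}
|\tilde\lam/\lam-1|+|\tilde\theta-\theta|+\big||\Xi|/m-1\big|+|\Vc|/m\les\rho.
\end{equation}
For later use we record that
\begin{equation}\label{expo}
\begin{gathered}
\rho\le\lam^\delta,\qquad\lam R_+\sim\lam^{0.46},\\
\rho\lam^q+\rho^2\lam^{\sigma/2}+\lam^{q+\sigma/2}+R_-^{-2\kappa}\les\lam^{\sigma+\delta}.
\end{gathered}
\end{equation}

\begin{lem}\label{pair}
Under the assumptions of Proposition \ref{virial},
\begin{enumerate}
\item[$(i)$] $\ip G{i\chi v}=-P\lam^\kappa\im\omega+O(\Rc)$,
\item[$(ii)$] $\ip G{(A-\chi)v}=\kappa P\lam^\kappa\re\omega+MV\lam^2+O(\Rc)$,
\item[$(iii)$] $\ip G{\chi\ep}\ge-C(|a|^2+\Rc)$,
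\item[$(iv)$] $|\ip G{\chi f}|\les\lam^{\sigma/2}\|f\|$ for $f\in\Hc$, and $|\ip G{\chi f}|\les\lam^q\|f\|$ for $f\in\ker L$.
\end{enumerate}
In $(ii)$ the pairing with the Laplacian is defined by \eqref{lap} below.
\end{lem}

\begin{proof}
We treat the three terms of \eqref{G} in turn.

\emph{The term $\Gamma$.} Let $h_1,h_2$ be supported in $|y|\le R_+$, with $|h_1|\les W$ and $\||y|^{-1}h_2\|_{L^2}\les\|\ep\|$. By \eqref{Gbounds},
\begin{align*}
|\ip\Gamma{h_1}|&\les\lam^q\|\ep\|+\lam^\kappa(\lam R_+)^2\les\lam^{\sigma+\delta},\\
|\ip\Gamma{h_2}|&\les(\lam R_+)^q\|\ep\|^2+(\lam R_+)^{\kappa+2}\|\ep\|\les\lam^{\sigma+\delta}.
\end{align*}
The test functions in $(i)$--$(iii)$ have the form $h_1+h_2$, and so does $\chi f$ for $f\in\ker L$ of unit norm. Moreover $\|1_{|y|\le R_+}\Gamma\|_*\les\lam^{\sigma/2}$.

\emph{The term $\Psi$.} The functions $i\chi v-iW$, $(A-\chi)v-\Lambda W$ and $\chi\ep$, divided by $|y|$, have $L^2$ norm $O(\|\ep\|+R_-^{-\kappa})=O(\lam^{\sigma/2})$. Since $\|\Psi\|_*\les\lam^q$, their pairings with $\Psi$ are $O(\lam^{\sigma+\delta})$. Lemma \ref{inter} now gives the main terms in $(i)$ and $(ii)$. In $(iv)$ the contribution of $\Psi$ is $O(\lam^q\|f\|)$.

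\emph{The term $E'(v)$.} Let
$$J=\int_{|y|\ge R_-}\big(|\nabla v|^2+|y|^{-2}|v|^2\big)\les R_-^{-2\kappa}+\|\ep\|^2.$$
For $(i)$, we have $\ip{N(v)}{i\chi v}=0$ and $|\ip{\Delta v}{i\chi v}|\le\int|\nabla\chi||v||\nabla v|=o(1)J$.

For $(ii)$, integration by parts gives, for radial $v$,
\begin{equation}\label{lap}
\ip{-\Delta v}{(A-\chi)v}=\int(y\cdot\nabla\chi)|\nabla v|^2+\int\Big(\tfrac12\Delta\chi-\tfrac14\Delta\operatorname{div}(\chi y)\Big)|v|^2.
\end{equation}
The right side is $o(1)J$. Scale invariance gives $\ip{N(v)}{\Lambda v}=0$. The function $(A-\chi-\Lambda)v$ is supported in $|y|\ge R_-$, where $|y|^2K*|v|^2\les|y|^{-2}+\|\ep\|=o(1)$. Hence $\ip{N(v)}{(A-\chi)v}=o(1)J$ as well.

For $(iii)$, Hardy's inequality and the compactness of $N'(W)$ give
$$\ip{E'(v)}{\chi\ep}=\ip{L\ep}{\xi^2\ep}+O(\|\ep\|^3)=\ip{L(\xi\ep)}{\xi\ep}+o(1)\|\ep\|^2.$$
Since $\xi=1$ on the supports of $\Zc$ and $Y^\pm$, \eqref{coercive} yields $\ip{L(\xi\ep)}{\xi\ep}\ge-C|a|^2$.

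For $(iv)$, we have $|\ip{E'(v)}{\chi f}|\les\|\ep\|\|f\|$ in general. If $Lf=0$, then
$$\ip{E'(v)}{\chi f}=\ip{L\ep}{(\chi-1)f}+O(\|\ep\|^2\|f\|)=O(\lam^\sigma\|f\|).\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{virial}}
By Lemma \ref{pair}$(i)$,
$$\dot m=2\ip G{i\chi v}=-2P\lam^\kappa\im\omega+O(\Rc).$$
We divide by $2m$, integrate, and use \eqref{close}. This proves \eqref{scale}. It also shows that $|\dot m|\les\lam^\sigma$.

Let $\widetilde W=e^{i(\tilde\theta-\theta)}W_{\tilde\lam/\lam}$. We have
$$\dot\Xi=\int\chi W_{\tilde\lam}w_t-\frac{\dot m}{2m}\int\chi(\Lambda W)_{\tilde\lam}w,\qquad e^{-i\tilde\theta}\int\chi(\Lambda W)_{\tilde\lam}w=m\big(-1+O(\rho)\big).$$
Taking the imaginary and real parts of $e^{-i\tilde\theta}\dot\Xi$, we obtain
\begin{align*}
|\Xi|\,\frac{d\tilde\theta}{dt}&=-\ip G{\chi\widetilde W}+O(\rho\lam^\sigma),\\
\frac{d|\Xi|}{dt}&=\ip G{i\chi\widetilde W}+O(\lam^\sigma)=O(\lam^q+\rho\lam^{\sigma/2}).
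\end{align*}
The last step uses Lemma \ref{pair}$(iv)$, since $iW\in\ker L$ and $\|\widetilde W-W\|\les\rho$.

The virial identity is $\dot\Vc=\ip G{Av}$, with the Laplacian integrated by parts as in \eqref{lap}. It is justified by mollifying $w$ in $x$, because $iw_t+\Delta w$ is the sum of a bounded function and a function with bounded $\|\cdot\|_*$ norm.

Now set $\psi=\tilde\theta+\Vc/|\Xi|$, so that $\psi-\theta=O(\rho)$. The above identities, with \eqref{close} and \eqref{expo}, give
$$|\Xi|\dot\psi=\ip G{(A-\chi)v}+\ip G{\chi\ep}+\ip G{\chi(W-\widetilde W)}+O(\lam^{\sigma+\delta}).$$
By Taylor's formula, $W-\widetilde W$ is the sum of an element of $\ker L$ of norm $O(\rho)$ and a function of norm $O(\rho^2)$. So the third term is $O(\rho\lam^q+\rho^2\lam^{\sigma/2})=O(\lam^{\sigma+\delta})$ by Lemma \ref{pair}$(iv)$. Parts $(ii)$ and $(iii)$ of that lemma yield
$$|\Xi|\dot\psi\ge\kappa P\lam^\kappa\re\omega+MV\lam^2-C(|a|^2+\Rc).$$
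Dividing by $|\Xi|=M\lam^2(1+O(\rho))$ and integrating, we get \eqref{phase}.\qed

\section{Existence: Proof of Theorems \ref{six} and \ref{five}}

The two theorems are proved together. In both cases $\sigma=\kappa$.

\smallskip
\noindent\emph{Case $d=5$.} After a phase rotation we may assume $u^*(0)>0$. Since $K\in L^1+L^2$, the map $N$ is locally Lipschitz on $H^5$. So there is a solution $Z\in C([-T,0];H^5)$ with $Z(0)=u^*$. It is a background, and $Z_t$ is bounded in $H^3\subset L^\infty$. We set
$$T_*=0,\qquad Z_*=u^*(0),\qquad\theta_*=-\tfrac\pi2,\qquad\lam_*(t)=(\beta Z_*t/2)^2.$$

\noindent\emph{Case $d=6$.} We take $Z=W$ and set
$$T_*=\infty,\qquad Z_*=W(0),\qquad\theta_*=-\tfrac{2\pi}3,\qquad\lam_*(t)=e^{-12\sqrt3\,t}.$$

By \eqref{const}, $\lam_*$ is the scale stated in the theorems. In both cases $\dot\lam_*=-k\lam_*^{\sigma-1}$ with $k=\beta Z_*|\sin\theta_*|$. Hence
\begin{equation}\label{int}
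\int_t^{T_*}\lam_*^{\sigma-2+b}\,dt'=\frac{\lam_*(t)^b}{kb}\quad\mbox{for }b>0.
\end{equation}
Put $h=\cos\theta-\cos\theta_*$. Whenever $\lam\sim\lam_*$, we have $\omega=Z_*e^{-i\theta}+O(\lam^{1/2})$ and
\begin{equation}\label{red}
\begin{aligned}
P\lam^\kappa\re\omega+\tfrac12MV\lam^2&=PZ_*\lam^\sigma h+O(\lam^{\sigma+1/2}),\\
\kappa\beta\lam^{\kappa-2}\re\omega+V&=\sigma\beta Z_*\lam^{\sigma-2}h+O(\lam^{\sigma-3/2}).
\end{aligned}
\end{equation}
For $d=5$ the terms with $V$ belong to the errors. For $d=6$ we used $V=\beta Z_*=24$ and $\cos\theta_*=-\frac12$.

Let $\nu=\delta/2=\frac1{40}$ and $B(t)=\lam_*(t)^{(\sigma+\nu)/2}$. We first fix $\eta$ small, and then take $T_0$ close to $T_*$.

\begin{prop}\label{approx}
For every $T_1\in(T_0,T_*)$ there is a solution $u$ on $[T_0,T_1]$ such that
$$\big\|u(t)-Z(t)-e^{i\theta_*}W_{\lam_*(t)}\big\|\le C\lam_*(t)^\nu,$$
where $C$ is independent of $T_1$.
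\end{prop}

The theorems follow from this proposition. Indeed, let $T_1\to T_*$ along a sequence. By Remark \ref{weak} and a diagonal argument, a subsequence converges weakly at every time to a solution on $[T_0,T_*)$. The limit satisfies the same bound. When $d=5$ we have $Z(t)\to u^*$, and $u(t)$ is bounded in $\Hc$ but does not converge as $t\to0^-$. So the blowup is of type II.

It remains to prove Proposition \ref{approx}. The functionals given by $\Zc$, $i\Zc$, $\Yc^+$, $\Yc^-$ are linearly independent, because the last two vanish on $\ker L$ while the first two are independent there. So we may choose $\Phi\in C_0^\infty$, bounded in $\Hc$ uniformly in $\eta$, with
$$\int\Phi\Zc=0,\qquad\ip\Phi{Y^+}=0,\qquad\ip\Phi{Y^-}=1.$$
For $\alpha\in[-1,1]$ we solve \eqref{maineq} backward from
$$u(T_1)=Z(T_1)+e^{i\theta_*}\big(W+\alpha\eta B(T_1)\Phi\big)_{\lam_*(T_1)}\in H^1.$$
Let $I\subset[T_0,T_1]$ be the largest interval containing $T_1$ on which \eqref{dec} holds with
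\begin{equation}\label{boot}
\|\ep\|\le B,\qquad|\lam/\lam_*-1|\le\tfrac12,\qquad|\theta-\theta_*|\le\tfrac1{10},\qquad|a^\pm|\le\eta B.
\end{equation}
By Remark \ref{weak}, the solution continues past the left endpoint of $I$.

\subsection{The energy estimate}

\begin{lem}\label{en}
On $I$ we have $c\|\ep\|^2\le PZ_*\lam^\sigma h+C\eta^2B^2$.
\end{lem}

\begin{proof}
Let $L_Z=-\Delta-N'(Z)$. Then $iw_t=L_Zw-F$, where $F=N(w)+N'(w)Z$. If $\phi\in\Hc\cap L^\infty$, then after rescaling it satisfies the hypothesis on $z$ in Lemma \ref{tri}. Each term of $\ip F\phi$ contains either a factor $W$ or two factors $\ep$. Therefore
\begin{equation}\label{F}
|\ip F\phi|\les(\lam^q+\|\ep\|^2)\big(\|\phi\|+\|\phi\|_{L^\infty}\big).
\end{equation}
On $I$ we also have $\|\ep\|^2\les\lam_*^q$.

\emph{Step 1: $|\Ec|\les\eta^2B^2$.} At $t=T_1$ this follows from Lemma \ref{energy} and \eqref{red}, since $h=0$ there. For $d=6$, $\Ec$ is constant. For $d=5$ we have $E'(Z)=iZ_t$, so
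$$\dot\Ec=-\ip{L_ZZ_t}w+\ip{Z_t}{iw_t}=-\ip{Z_t}F=O(\lam_*^q).$$
Thus $\Ec$ changes on $[t,T_1]$ by $O(|t|\lam_*^q)=O(\lam_*^{\sigma+1/4})=o(B^2)$.

\emph{Step 2: $\ip{N'(Z)g}g=o(B^2)$.} Fix $\vp\in C_0^\infty$ and $t\in I$. Let $\phi$ solve $i\partial_{t'}\phi=L_Z\phi$ with $i\phi(t)=\vp$. We claim that
\begin{equation}\label{dual}
\|\phi(t')\|_{H^4}\le C_\vp e^{24(t'-t)}\quad\mbox{for }t\le t'\le T_1.
\end{equation}
For $d=5$ this holds because $N'(Z)$ is bounded on $H^4$ and the time interval is bounded. For $d=6$, Schur's test with the function $W$ shows that $f\mapsto WK*(Wf)$ has norm at most $\sup K*W^2=24$ on $L^2$. Hence
$$\frac12\frac d{dt'}\|\phi\|_{L^2}^2=2\int W\big(K*(W\re\phi)\big)\im\phi\le24\|\phi\|_{L^2}^2.$$
The same bound holds for the solution $(iL)^2\phi$, and $\|\phi\|_{L^2}+\|(iL)^2\phi\|_{L^2}\sim\|\phi\|_{H^4}$. This proves \eqref{dual}.

Now $\frac d{dt'}\ip w{i\phi}=\ip F\phi$, and $H^4\subset L^\infty$. Also $|w(T_1)|\le2W_{\lam_*(T_1)}\les\lam_*(T_1)^\kappa|x|^{2-d}$, and $|x|^{2-d}\in L^1+L^2$. By \eqref{F} and \eqref{dual},
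$$|\ip{w(t)}\vp|\le C_\vp\Big(e^{24(T_1-t)}\lam_*(T_1)^q+\int_t^{T_1}e^{24(t'-t)}\lam_*(t')^q\,dt'\Big)\le C_\vp\lam_*(t)^q.$$
For $d=6$ the last step uses $12\sqrt3\cdot\frac74>24$. The bubble $W_\lam$ obeys the same bound, so $|\ip g\vp|\le C_\vp\lam_*^q=o(B)$. Thus $g/B$ is bounded in $\Hc$ and tends weakly to zero as $T_0\to T_*$, uniformly in $t$, $T_1$ and $\alpha$. The compactness of $N'(Z)$ finishes Step 2.

The lemma now follows from Lemma \ref{energy}, \eqref{coercive} and \eqref{red}.
\end{proof}

\subsection{Phase and scale}
Given $t<t'$ in $I$, cut $[t,t']$ at the times where $\lam_*$ is a power of $2$, and apply Proposition \ref{virial} on each piece. The boundary errors add up to $O(\lam_*(t)^\delta)$.

Lemma \ref{en} gives $h\ge-C\eta^2\lam_*^\nu$. By \eqref{red} and \eqref{boot}, the integrand in \eqref{phase} is then at least $-C\eta^2\lam_*^{\sigma-2+\nu}$. Taking $t'=T_1$ and using \eqref{int}, we get $\theta(t)\le\theta_*+C\eta^2\lam_*(t)^\nu$. Since $\sin\theta_*<0$, the quantity $h$ is comparable to $\theta-\theta_*$ and has the same sign. Returning to Lemma \ref{en}, we conclude that
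\begin{equation}\label{imp1}
|\theta-\theta_*|\le C\eta^2\lam_*^\nu,\qquad\|\ep\|\le C\eta B\le\tfrac12B.
\end{equation}

Let $p=\log(\lam/\lam_*)$. By \eqref{scale}, \eqref{imp1} and \eqref{int},
$$p(t')-p(t)=\int_t^{t'}k\lam_*^{\sigma-2}\big(1-e^{(\sigma-2)p}\big)\,ds+O(\lam_*(t)^\nu).$$
The integrand vanishes when $d=6$ and has the sign of $p$ when $d=5$. Since $p(T_1)=0$, we may take $t'$ to be the first zero of $p$ after $t$. This gives
\begin{equation}\label{imp2}
|p(t)|\les\lam_*(t)^\nu.
\end{equation}
So the first three inequalities in \eqref{boot} are strict on $I$.

\subsection{The unstable direction}
We have $\lam^2|\dot B|/B\to0$ and $\lam^q/B\to0$ as $T_0\to T_*$. Hence \eqref{modes} yields
$$\lam^2\frac d{dt}\Big(\frac{a^\pm}B\Big)=\pm e_0\frac{a^\pm}B+O(\eta^2).$$
If $|a^+|/B=\eta$ at some time, then $|a^+|/B$ is strictly increasing there. Since $a^+(T_1)=0$, this never happens on $I$. If $|a^-|/B=\eta$, then $|a^-|/B$ is strictly decreasing, so the solution leaves \eqref{boot} transversally in backward time.

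Suppose that $I\ne[T_0,T_1]$ for every $\alpha$. By transversality and continuous dependence, the left endpoint of $I$ is continuous in $\alpha$. The value of $a^-/(\eta B)$ at that endpoint is then a continuous map $[-1,1]\to\{-1,1\}$ which fixes $\pm1$. This is impossible. So $I=[T_0,T_1]$ for some $\alpha$, and \eqref{imp1} and \eqref{imp2} prove Proposition \ref{approx}.\qed

\section{Rigidity: Proof of Theorem \ref{seven}}

Here $\sigma=2<\kappa$ and $q=\frac74$. We take $\gamma=e_0/5$ and assume that $\lam(t)$ is not $O(e^{-\gamma t})$. All statements below are for large $t$.

\subsection{The outer bubble}
By the implicit function theorem we may change $\zeta$ by $o(1)$ and find $\mu(t)\to1$, both of class $C^1$, such that
$$u=e^{i\zeta}(W+f)_\mu,\qquad\int f\Zc=0.$$
We put $Z=e^{i\zeta}W_\mu$ and then decompose $w=u-Z$ as in \eqref{dec}. This changes $\theta$ and $\log\lam$ by $o(1)$, and $\|g\|=\|\ep\|\to0$. Let $b^\pm=\ip f{Y^\pm}$.

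The identity \eqref{test} holds with $(f,W+f,E'(W+f),\mu,\zeta)$ in place of $(\ep,v,G,\lam,\theta)$. By \eqref{F},
$$\ip{E'(W+f)}{i\vp}=\ip f{L(i\vp)}+O_\vp(\|g\|^2+\lam^q).$$
The function $f$ is the sum of a rescaled $g$ and the inner bubble. The pairing of the inner bubble with a fixed function in $L^2\cap L^\infty$ is $O(\lam^\kappa)$. So the proof of Lemma \ref{mod} gives
\begin{equation}\label{outer}
|\dot\zeta|+|\dot\mu|\les\|g\|+\lam^q,\qquad|\mu^2\dot b^\pm\mp e_0b^\pm|\le C\eta^2\|g\|+C_\eta\lam^q.
\end{equation}
In particular $Z$ is a background and $\zeta(t)=o(t)$. Moreover $V=d(d-2)\mu^{-2}$.

Since $E'(Z)=0$, the quantity $\Ec$ is constant, and Lemma \ref{energy} shows as $t\to\infty$ that $\Ec=0$. Let $\xi=\cos\Theta$ be as in \eqref{cut} with $\lam_0=\lam(t)$, and let $\xi_1=\sin\Theta$. By Hardy's inequality, $\|g\|^2=\|\xi g\|^2+\|\xi_1g\|^2+o(\|g\|^2)$. By the compactness of $N'(W)$,
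$$\ip{L\ep}\ep-\ip{N'(Z)g}g=\ip{L(\xi\ep)}{\xi\ep}+\ip{L_Z(\xi_1g)}{\xi_1g}+o(\|g\|^2).$$
We apply \eqref{coercive} to both terms. In the second, the pairings of the rescaled $\xi_1g$ with $\Zc$ and $Y^\pm$ differ from those of $f$ by $o(\|g\|+\lam)$. With $A^\pm=\max(|a^\pm|,|b^\pm|)$, Lemma \ref{energy} therefore gives
\begin{equation}\label{gbound}
\|g\|\les\lam+A^++A^-.
\end{equation}

\subsection{The hyperbolic modes}
Fix a large $T$ and define
$$\ell(t)=\max_{t'\ge T}\lam(t')e^{-\gamma|t-t'|}.$$
Then $\lam\le\ell$, $\ell\to0$, and $\log\ell$ is $\gamma$-Lipschitz. We claim that, for each small $\eta$ and all large $t$,
\begin{equation}\label{small}
A^\pm\le\eta\ell,\qquad\|g\|\les\ell.
\end{equation}

Let $D=\max(A^+,A^-,\eta\ell)$. By \eqref{gbound}, the errors in the mode equations \eqref{modes} and \eqref{outer} are at most $C\eta D\le\frac12e_0D$. Also $\lam^2,\mu^2\le2$. So whenever $|a^+|$ or $|b^+|$ equals $D$, its logarithmic derivative is at least $e_0/4$. Whenever $|a^-|$ or $|b^-|$ equals $D$, its logarithmic derivative is at most $-e_0/4$.

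Recall that $\gamma<e_0/4$. If $A^+>\max(A^-,\eta\ell)$ at some large time, then this inequality persists and $A^+$ grows exponentially, contrary to $A^+\to0$. Hence $A^+\le\max(A^-,\eta\ell)$. It follows that $A^-/\ell$ decays at a fixed exponential rate as long as it is at least $\eta$. This proves the first bound in \eqref{small}, and the second follows from \eqref{gbound}.

\subsection{Rotation of the phase}
Let $\mathcal T=\{t:\ell(t)=\lam(t)\}$. This set is closed, and it contains every maximizer $t'$ in the definition of $\ell$. It is unbounded, since otherwise $\lam\le\ell=O(e^{-\gamma t})$.

Let $t_1\in\mathcal T$ be large. For $|t-t_1|\le1$ we have $\ell(t)\sim\lam(t_1)$. By \eqref{small}, Proposition \ref{virial} applies with $\lam_0=\lam(t_1)$ as long as $\lam\ge\lam_0/2$. The integrand in \eqref{scale} is $o(1)$, because $\kappa>2$. A continuity argument gives
\begin{equation}\label{slow}
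\lam(t)=(1+o(1))\lam(t_1)\quad\mbox{for }|t-t_1|\le1.
\end{equation}

Let $(t_1,t_2)$ be a gap of $\mathcal T$ with $t_1$ large. On this gap $\ell$ is the maximum of the decreasing function $\lam(t_1)e^{-\gamma(t-t_1)}$ and the increasing function $\lam(t_2)e^{-\gamma(t_2-t)}$. Suppose that $t_2-t_1>2$. By \eqref{slow} and $\lam\le\ell$, the increasing function is the larger one at $t_1+1$, and the decreasing function is the larger one at $t_2-1$. This is impossible. So every large $t$ lies within distance $1$ of $\mathcal T$, and \eqref{slow} shows that $\lam\sim\ell$.

Consequently Proposition \ref{virial} applies on every late interval $[t_1,t_2]$ of length at most $1$, and $|a|\les\eta\lam$ there. From \eqref{phase} we obtain
$$\theta(t_2)-\theta(t_1)\ge\big(d(d-2)-C\eta^2\big)(t_2-t_1)-o(1).$$
Summing over consecutive intervals gives $\liminf\theta(t)/t\ge d(d-2)-C\eta^2$. Since $\theta$ does not depend on $\eta$, we may let $\eta\to0$. Theorem \ref{seven} is proved.\qed

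\section{Appendix}

We prove Lemma \ref{coer}. Such eigenfunctions are known \cite{dm,mwx,lltx2}. We include the argument because we need only the regularity stated in the lemma.

Let $X$ be the space of real $f\in\Hc\cap\dot H^{-1}$ with $\ip fW=0$. The operator $L_-:\Hc\to\dot H^{-1}$ is nonnegative and Fredholm, with kernel $\R W$. So $Q(f)=\ip{L_-^{-1}f}f$ is well defined on $X$ and is comparable to $\|f\|_{\dot H^{-1}}^2$.

The function $f_0=W+\Lambda W\in H^1$ satisfies $\ip{f_0}W=0$ and $\ip{L_+f_0}{f_0}=-2\|W\|^2<0$. By approximation, $\ip{L_+f}f<0$ for some $f\in X$. On the other hand, $N'(W)$ is bounded on $L^2$ by Schur's test, so
$$\ip{L_+f}f\ge\tfrac12\|f\|^2-CQ(f)\quad\mbox{on }X.$$
Since $N'(W)$ is compact, the infimum of $\ip{L_+f}f$ over $\{f\in X:Q(f)\le1\}$ is a negative number $-e_0^2$, attained at some $\Yc_1$. The Euler--Lagrange equation is
$$L_+\Yc_1+e_0^2L_-^{-1}\Yc_1\in\R W.$$
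Hence $\Yc_2=-e_0^{-1}L_+\Yc_1$ belongs to $\Hc\cap\dot H^{-1}$ and satisfies $L_-\Yc_2=e_0\Yc_1$. The functions $\Yc^\pm=\Yc_2\pm i\Yc_1$ are linearly independent and satisfy $L(i\Yc^\pm)=\pm e_0\Yc^\pm$.

Finally, $\ip{L_+\Yc_1}{\Yc_1}<0$ and $L_+$ has index one. So $L_+$ is nonnegative on real functions orthogonal to $\Yc_2$, and its form vanishes there only on $\R\Lambda W$. Therefore $\ip{Lf}f>0$ for every $f\ne0$ with $\ip f{\Yc^\pm}=0$ and $\int f\Zc=0$. As $L$ is a compact perturbation of $-\Delta$, the usual weak convergence argument gives \eqref{coercive}.\qed

\end{document}
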